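\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\q}{\mathfrak q}
\newcommand{\van}{\mathrm{van}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Vanishing cycles and Debarre--Voisin varieties]{Vanishing cycles and the integral Hodge structures of Debarre--Voisin varieties}
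\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general alternating $3$-form $\sigma$ in ten variables defines a hyperplane section $X_3^\sigma$ of $\Gr(3,10)$, a Debarre--Voisin fourfold $X_6^\sigma$, and a Peskine sixfold $X_1^\sigma$. Benedetti and Song determined when these varieties are smooth, and showed that the incidence correspondences give isometries between their integral Hodge structures of K3 type. We give a short proof of their theorem that can be checked by hand. For $X_3^\sigma$, monodromy reduces the problem to the intersection of a sphere with a linear space inside an affine quadric. The case of $X_1^\sigma$ then follows by factoring one correspondence through the other.
\end{abstract}

\subjclass{14C30, 14D05, 14J42, 14J45}
\keywords{Debarre--Voisin fourfolds, Peskine varieties, vanishing cycles}

\maketitle
\tableofcontents

\section{Introduction}

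Several families of hyperk\"ahler manifolds come with Fano varieties that carry the same Hodge structure. The model is the theorem of Beauville and Donagi \cite{bd}, which compares a cubic fourfold with its variety of lines. For applications to periods and to algebraic cycles, such a comparison has to hold over $\bZ$ and respect the quadratic forms. This paper is about the corresponding statement for the fourfolds of Debarre and Voisin \cite{dv}.

Fix a complex vector space $V$ of dimension $10$. For $\sigma\in\bw3V^\vee$ and $v\in V$, write $\sigma_v\coloneqq\sigma(v,-,-)$. We consider three loci, each with its natural scheme structure:
\begin{itemize}
\item the hyperplane section $X_3^\sigma\coloneqq\{[V_3]\in\Gr(3,V)\mid\sigma|_{V_3}=0\}$;
\item the Debarre--Voisin variety $X_6^\sigma\coloneqq\{[V_6]\in\Gr(6,V)\mid\sigma|_{V_6}=0\}$, with Pl\"ucker class $H$;
\item the Peskine variety $X_1^\sigma\coloneqq\{[v]\in\bP(V)\mid\rank\sigma_v\le6\}$, cut out by $8\times8$ Pfaffians, with hyperplane class $h$.
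\end{itemize}
Their smoothness is governed by two conditions:
\begin{itemize}
\item[(S1)] $\sigma(V_3,V_3,V)\ne0$ for every $[V_3]\in\Gr(3,V)$;
\item[(S2)] $\rank\sigma_v\ge6$ for every $[v]\in\bP(V)$.
\end{itemize}
For $k=1,3$, let $I_{k,6}^\sigma\subset X_k^\sigma\times X_6^\sigma$ be the incidence scheme defined by $V_k\subset V_6$, with projections $p$ to $X_k^\sigma$ and $q$ to $X_6^\sigma$. We write $q_*p^*$ for the action of its fundamental class on cohomology.

\medskip
\noindent{\bf The Hodge isometries.}
When the three varieties are smooth of the expected dimension, set
\begin{align*}
L&=H^{20}(X_3^\sigma,\bZ)_\van\coloneqq\ker\big(H^{20}(X_3^\sigma,\bZ)\to H^{22}(\Gr(3,V),\bZ)\big),\\
M&=H^2(X_6^\sigma,\bZ)_\prim\coloneqq H^\perp,\\
N&=H^6(X_1^\sigma,\bZ)_\van\coloneqq\langle h^3,\pi\rangle^\perp.
\end{align*}
Here $H^\perp$ is taken for the Beauville--Bogomolov--Fujiki form $\q$, and $\pi$ is the class of the Palatini threefold $X_1^\sigma\cap\bP(V_6)$ for a general $[V_6]\in X_6^\sigma$. We give a new proof of the following result.

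\begin{theorem}[Benedetti--Song; see Proposition~\ref{prop:smooth} and Theorems~\ref{thm:36} and~\ref{thm:16}]\label{thm:main}\leavevmode
\begin{enumerate}
\item The scheme $X_3^\sigma$ is smooth of dimension $20$ if and only if $X_6^\sigma$ is smooth of dimension $4$, if and only if \textup{(S1)} holds. The scheme $X_1^\sigma$ is smooth of dimension $6$ if and only if \textup{(S1)} and \textup{(S2)} hold.
\item Under \textup{(S1)}, the map $\Phi_3\colon x\mapsto q_*p^*x$ defined by $I_{3,6}^\sigma$ restricts to a Hodge isometry $(L,\,\cdot\,)\simeq(M,-\q)$.
\item Under \textup{(S1)} and \textup{(S2)}, the map $\Phi_1\colon x\mapsto q_*p^*(h\cdot x)$ defined by $I_{1,6}^\sigma$ restricts to a Hodge isometry $(N,\,\cdot\,)\simeq(M,-\q)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{bs}, with the correspondences specified in Section~4 of that paper. Before it, Debarre and Voisin \cite{dv} had shown that $\Phi_3$ is an isomorphism over $\bQ$, and Bernardara, Fatighenti and Manivel \cite{bfm} had compared $X_3^\sigma$ with $X_1^\sigma$. Benedetti and Song show that each map rescales the forms by a constant, and they evaluate the two constants on fourfolds containing two disjoint Lagrangian planes. This takes the Hassett--Tschinkel formula for the class of a plane, Schubert calculus on $\Gr(3,V)$, an analysis of the Peskine variety for two configurations of planes, and a computer check of smoothness for these configurations. We know of no other proof; the recent papers \cite{bffm,akazawa} use the theorem as an input.

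\medskip
\noindent{\bf The method.}
We need none of these computations, and we do not assume the isomorphism over $\bQ$. The proof has two steps.

First, $L$ is generated by a single monodromy orbit of roots, and both $L$ and $M$ have discriminant $11$. This forces $\Phi_3$ to be an integer multiple of an isometry. It is then enough to find one vanishing class whose image has degree $1$ on one curve. We take the real sphere in an affine quadric, which meets a maximal linear subspace once.

Second, the localization sequence for Chow groups shows that $\Phi_3$ factors through $\Phi_1$ over $\bZ$. Hence $\Phi_1$ is bijective. It cannot rescale the form, because $N$ has corank $2$ in a unimodular lattice.

Several ingredients come from earlier work. Studying a correspondence through the vanishing cycle of a node goes back to Clemens \cite{clemens}; Shimada \cite[Section~3]{shimada} gives a general version over $\bZ$, and Lemma~\ref{lem:sphere} is an elementary variant of this idea. The Schubert variety used in that lemma appears in \cite{dv,bs}. Lemma~\ref{lem:monodromy} transposes a classical argument on lattices stable under a Weyl group. The passage from $X_3^\sigma$ to $X_1^\sigma$ in Section~\ref{sec:psi} follows the construction of \cite{bfm}, and what we add is its compatibility with $X_6^\sigma$. Finally, the smoothness criterion for $X_6^\sigma$ and Lemma~\ref{lem:incidence} are proved by shortened forms of the arguments in \cite{bs}. No result of \cite{bs} is assumed.

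Section~\ref{sec:general} proves the smoothness criteria and lists the invariants that we take from the literature. Section~\ref{sec:X3} treats $X_3^\sigma$ and Section~\ref{sec:X1} treats $X_1^\sigma$.

\medskip
\noindent{\bf Notation.}
A subscript on a vector space is its dimension, and $\cU_k$ is the tautological bundle with fiber $V_k$. Cohomology has integer coefficients, and Tate twists are omitted. The discriminant of a lattice $\Lambda$ is the order of $\Lambda^\vee/\Lambda$. In a unimodular lattice, a non-degenerate saturated sublattice has the same discriminant as its orthogonal complement.

\section{General results for the loci of a trivector}\label{sec:general}

\subsection{Smoothness}

\begin{proposition}\label{prop:smooth}
Part \textup{(1)} of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Call $W_3\subset V$ \emph{singular} if $\sigma(W_3,W_3,V)=0$. This says exactly that the equation of $X_3^\sigma$ and its differential vanish at $[W_3]$, which settles the case of $X_3^\sigma$.

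\smallskip
\emph{The scheme $X_6^\sigma$.} At a point $[V_6]\in X_6^\sigma$, the differential of the equations is
\[
V_6^\vee\otimes V/V_6\to\bw3V_6^\vee,\qquad \xi\otimes x\mapsto\xi\wedge\sigma_x|_{V_6}.
\]
Let $K\subset\bw2V_6$ be the subspace annihilated by all the $\sigma_x$; it has codimension at most $4$. The differential fails to be onto if and only if some non-zero $\omega\in\bw3V_6$ has all its contractions in $K$. A subspace $W_3\subset V_6$ is singular if and only if $\bw2W_3\subset K$, and then a generator of $\bw3W_3$ is such an $\omega$.

Conversely, suppose that $\omega$ exists. By the classification of trivectors in six variables \cite[Section~35]{gurevich}, it is in some basis one of
\[
e_{123},\qquad e_{123}+e_{456},\qquad e_{124}+e_{235}+e_{136},\qquad e_{123}+e_{145},
\]
where $e_{ijk}=e_i\wedge e_j\wedge e_k$. In the first three cases the contractions show that $\langle e_1,e_2,e_3\rangle$ is singular. In the last case $K$ contains $e_1\wedge U_4$, where $U_4=\langle e_2,\dots,e_5\rangle$. The space $K\cap\bw2U_4$ has dimension at least $2$, so it contains a non-zero decomposable vector $a\wedge b$, and $\langle e_1,a,b\rangle$ is singular.

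It remains to see that a singular $W_3$ always lies in some $[V_6]\in X_6^\sigma$. Write $V=W_3\oplus U_7$. For $U_3\subset U_7$, the form $\sigma$ vanishes on $W_3\oplus U_3$ when three $2$-forms and one $3$-form vanish on $U_3$. For general forms this locus in $\Gr(3,U_7)$ is Mukai's K3 surface of genus $12$ (see \cite[Proposition~3.2]{dv}), so by properness it is never empty.

\smallskip
\emph{The scheme $X_1^\sigma$.} If $\rank\sigma_v\le4$, all the Pfaffians vanish to order at least $2$ at $[v]$, and the tangent space has dimension $9$. If $\rank\sigma_v=6$, let $K_4\ni v$ be the kernel of $\sigma_v$. Near $[v]$, the scheme is cut out by the three entries of a Schur complement, whose differential is
\[
V/\bC v\to\bw2(K_4/\bC v)^\vee,\qquad x\mapsto\sigma_x|_{K_4}.
\]
Every bivector in three variables is decomposable. So this map fails to be onto if and only if $\sigma(a,b,V)=0$ for some $a,b\in K_4$ independent modulo $v$, that is, if and only if $v$ lies in a singular subspace $\langle v,a,b\rangle$. To conclude, note that every singular $W_3$ satisfies $\bP(W_3)\subset X_1^\sigma$, since $W_3\subset\ker\sigma_v$ for $v\in W_3$.
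\end{proof}

Let $\cB\subset\bw3V^\vee$ be the Zariski open set defined by (S1), and $\cB'\subset\cB$ the one defined by (S1) and (S2). The first is non-empty by Bertini's theorem. So is the second, since skew forms of rank at most $4$ on $V/\bC v$ have codimension $10>\dim\bP(V)$.

\subsection{Known invariants}
We use the following facts, which are also inputs of the proof in \cite{bs}.
\begin{itemize}
\item[(F1)] For $\sigma\in\cB$, the lattice $L$ has rank $22$, with $h^{11,9}=h^{9,11}=1$ and $h^{10,10}=20$. The fourfold $X_6^\sigma$ is hyperk\"ahler of $\mathrm{K3}^{[2]}$-type, and $H$ has square $22$ and divisibility $2$ \cite[Theorems~2.2(1) and~1.2]{dv}. Thus $M$ has rank $22$ and discriminant $22\cdot2/2^2=11$.
\item[(F2)] For $\sigma\in\cB'$, the sixfold $X_1^\sigma\subset\bP^9$ has degree $15$ \cite{dfmr}, the group $H^2(X_1^\sigma)$ is $\bZ h$ by the Barth--Larsen theorem \cite{larsen}, and $H^6(X_1^\sigma)$ is a free abelian group of rank $24$ \cite[Section~4]{bfm}.
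\end{itemize}

\subsection{The incidence varieties}\label{sec:incidence}
The variety $I_{3,6}^\sigma$ is a $\Gr(3,6)$-bundle over $X_6^\sigma$, so it varies in a smooth family over $\cB$. The scheme $I_{1,6}^\sigma$ is the preimage of $X_1^\sigma$ in the $\bP^5$-bundle $\bP(\cU_6)$ over $X_6^\sigma$. For $v\in V_6$, the matrix of $\sigma_v$ on $V/\bC v$ has a zero $5\times5$ block. Its Pfaffian ideal is therefore generated by the maximal minors of the $5\times4$ block
\begin{equation}\label{eq:block}
V/V_6\to(V_6/\bC v)^\vee,\qquad x\mapsto\sigma(v,x,-).
\end{equation}

\begin{lemma}\label{lem:incidence}
The schemes $I_{1,6}^\sigma$ have pure dimension $7$ and form a flat family over $\cB'$. The group $N$ has rank $22$.
\end{lemma}

\begin{proof}
By \eqref{eq:block}, every component has dimension at least $7$. By (F2), divisors in $X_1^\sigma$ have degree divisible by $15$, so $X_1^\sigma$ contains no $\bP^5$ and the fibers of $q$ have dimension at most $4$. To exclude a component of dimension $8$, it suffices to find one fiber of dimension at most $3$.

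As $X_6^\sigma$ is not uniruled, we can choose a point $[V_6]$ that lies on no line of $X_6^\sigma$. The fiber over it is the union of the spaces $\bP(\ker\sigma_x|_{V_6})$ for $[x]\in\bP(V/V_6)=\bP^3$. Each $\sigma_x|_{V_6}$ has rank at least $4$: otherwise it would vanish on a hyperplane $V_5$, and the spaces between $V_5$ and $V_6+\bC x$ would form a line in $X_6^\sigma$. If the rank were always $4$, the resulting map $\cO^{6}\to\cO(1)^{6}$ on $\bP^3$ would have a kernel $K$ and a cokernel $C$ locally free of rank $2$. Then
\[
0=c_3(C)=20+15c_1(K)+6c_2(K),
\]
which is impossible modulo $3$. So the fiber is swept out by lines parametrized by a surface, as required.

The total space of the family is now determinantal of the expected codimension, hence Cohen--Macaulay. Its fibers are equidimensional, so it is flat over $\cB'$.

On $\bP(V_6)$, the map \eqref{eq:block} reads $\cO^4\to\Omega_{\bP^5}(2)$, so $h^3\cdot\pi=c_2(\Omega_{\bP^5}(2))=7$. If $\pi$ were proportional to $h^3$, its square would be $49/15\notin\bZ$. Hence $N$ has rank $24-2$.
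\end{proof}

Thus $\Phi_3$ and $\Phi_1$ are morphisms of local systems on the connected spaces $\cB$ and $\cB'$, and they are morphisms of Hodge structures at every point. \emph{It is therefore enough to prove that each is an isometry of lattices for one trivector.}

\section{Vanishing cycles and the integral Hodge structure of \texorpdfstring{$X_3^\sigma$}{X3}}\label{sec:X3}

The goal of this section is the following.

\begin{theorem}\label{thm:36}
For $\sigma\in\cB$, the map $\Phi_3$ restricts to a Hodge isometry $(L,\,\cdot\,)\simeq(M,-\q)$.
\end{theorem}

\subsection{The discriminant and the monodromy}

\begin{lemma}\label{lem:disc}
The lattice $L$ has discriminant $11$.
\end{lemma}

\begin{proof}
Put $G=\Gr(3,V)$. By the Lefschetz theorem and Poincar\'e duality, $H^{20}(X_3^\sigma)$ is a unimodular lattice, and $L$ is the orthogonal complement of the image $A$ of $H^{20}(G)$. It suffices to show that $A$ has discriminant $11$, as it is then saturated.

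We have $H^*(G)=\bZ[c_1,c_2,c_3]/(s_8,s_9,s_{10})$, where $c_i=c_i(\cU_3)$ and $\sum s_k=c(\cU_3)^{-1}$. The discriminant of $A$ is the order of $H^{22}(G)/c_1H^{20}(G)$. As in \cite[Lemma~2.3]{dv}, we compute modulo $c_1$. With $u=-c_2$ and $w=-c_3$ we have $\sum s_k=\sum(u+w)^m$. So our group has generators $u^4w$ and $uw^3$, and relations
\[
ws_8=u^4w+3uw^3,\qquad us_9=4u^4w+uw^3.
\]
Its order is $|1-12|=11$.
\end{proof}

Let $\Gamma\subset\mathrm O(L)$ be the image of $\pi_1(\cB,\sigma)$. For $\sigma\in\cB'$ it is also the image of $\pi_1(\cB',\sigma)$. Picard--Lefschetz theory, applied to the hyperplane sections of $\Gr(3,V)$, gives the following facts (see \cite{lamotke} or \cite[Chapters~2 and~3]{voisin}). The vanishing cycles $\delta$ of a Lefschetz pencil generate $L$ over $\bZ$. They are conjugate under $\Gamma$ up to sign and satisfy $\delta^2=2$. The group $\Gamma$ contains the reflections $r_\delta(x)=x-(x\cdot\delta)\delta$.

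\begin{lemma}\label{lem:monodromy}\leavevmode
\begin{enumerate}
\item Every $\Gamma$-invariant linear form on $L$ is zero.
\item Every $\Gamma$-invariant integral symmetric bilinear form on $L$ is an integer multiple of the intersection form.
\item Every non-zero, finitely generated, $\Gamma$-stable subgroup $\Lambda\subset L_\bQ$ satisfies $aL\subset\Lambda\subset aL^\vee$ for some rational number $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from $r_\delta(\delta)=-\delta$.

(2) For such a form $f$, the equality $f(x,\delta)=f(r_\delta x,r_\delta\delta)$ gives $f(x,\delta)=c\,(x\cdot\delta)$ with $c=f(\delta,\delta)/2$. This number does not depend on $\delta$, so $f$ is $c$ times the intersection form. Its determinant $\pm11c^{22}$ is an integer, so $c\in\bZ$.

(3) Write $\Lambda\cdot\delta=a\bZ$ with $a\ge0$. This number does not depend on $\delta$, so $a>0$ and $\Lambda\subset aL^\vee$. If $x\in\Lambda$ satisfies $x\cdot\delta=a$, then $a\delta=x-r_\delta x\in\Lambda$. Hence $aL\subset\Lambda$.
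\end{proof}

\subsection{A sphere and a line}

\begin{lemma}\label{lem:sphere}
There exist $\sigma\in\cB$, a line $\ell\subset X_6^\sigma$, and a class $\alpha\in L$ such that $\Phi_3(\alpha)\cdot\ell=1$.
\end{lemma}

\begin{proof}
A flag $V_5\subset V_7$ defines a line $\ell=\{[V_6]\mid V_5\subset V_6\subset V_7\}$ in $\Gr(6,V)$. The Grassmannians $\Gr(3,V_6)$, for $[V_6]\in\ell$, sweep out birationally the irreducible tenfold
\[
Z=\{[V_3]\in\Gr(3,V_7)\mid\dim(V_3\cap V_5)\ge2\}.
\]
The conditions $\ell\subset X_6^\sigma$, $Z\subset X_3^\sigma$ and $\sigma(V_5,V_5,V_7)=0$ are equivalent, and define a linear space $\Sigma$ of trivectors. For $\sigma\in\Sigma\cap\cB$ we have $\Phi_3(\alpha)\cdot\ell=\alpha\cdot[Z]$.

\smallskip
\emph{A general $\sigma\in\Sigma$ lies in $\cB$.} Membership in $\Sigma$ only constrains $\sigma|_{V_7}$, so by Bertini's theorem $X_3^\sigma$ is smooth outside $\Gr(3,V_7)$. The form $\sigma|_{V_7}$ is non-zero and divisible by the two equations of $V_5$. It is therefore decomposable, with a kernel $V_4$. A subspace $W_3\subset V_7$ with $\sigma(W_3,W_3,V_7)=0$ satisfies $\dim(W_3\cap V_4)\ge2$, and such subspaces form a family of dimension $8$. For each of them, $\sigma(W_3,W_3,V)=0$ imposes $9$ independent linear conditions on the remaining coefficients of $\sigma$. This proves the claim.

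\smallskip
\emph{An affine quadric.} Write $V=\langle w_1,w_2,w_3\rangle\oplus U_7$ with $U_7=\langle e_1,\dots,e_7\rangle$, and use upper indices for the dual basis. Put
\begin{gather*}
\tau_1=e^{23}+e^{45},\qquad\tau_2=e^{31}+e^{67},\qquad\tau_3=e^{12}+e^{47}+e^{56},\\
\sigma_0=w^1\wedge\tau_1+w^2\wedge\tau_2+w^3\wedge\tau_3-w^1\wedge w^2\wedge w^3.
\end{gather*}
The spaces $\langle w_1+x,w_2+y,w_3+z\rangle$, for $x,y,z\in U_7$, form a chart $\bC^{21}\subset\Gr(3,V)$. In this chart $X_3^{\sigma_0}$ has equation $Q=1$, where
\begin{align*}
Q&=\tau_1(y,z)+\tau_2(z,x)+\tau_3(x,y)\\
&=(x_1y_2+y_2z_3+z_3x_1)-x_2y_1-y_3z_2-x_3z_1\\
&\qquad+x_4y_7+x_5y_6+y_4z_5-y_5z_4+x_7(z_6-y_4)-x_6(z_7+y_5).
\end{align*}
This is the orthogonal sum of a non-degenerate ternary form and nine hyperbolic planes, so $Q$ is non-degenerate.

Let $U_3=\langle e_1,e_4,e_6\rangle$ and $U_4=U_3+\bC e_2$. The forms $\tau_1,\tau_2$ vanish on $U_4$ and $\tau_3$ vanishes on $U_3$, so $Q$ vanishes on the $10$-dimensional space $\Pi=U_3\times U_3\times U_4$. Choose linear coordinates $(r,s,t)\in\bC\times\bC^{10}\times\bC^{10}$ such that
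\[
Q=r^2+\textstyle\sum_is_it_i,\qquad\Pi=\{r=0,\ s=0\}.
\]
Let $o=(x_0,y_0,z_0)$ be the point with $(r,s,t)=(1,0,0)$, and take the flag
\[
V_5=\langle w_1+x_0,w_2+y_0\rangle+U_3,\qquad V_7=\langle w_1+x_0,w_2+y_0,w_3+z_0\rangle+U_4.
\]
Then $Z$ meets the chart exactly in $o+\Pi=\{r=1,\ s=0\}$, which lies in $\{Q=1\}$. Hence $\sigma_0\in\Sigma$.

\smallskip
\emph{The sphere.} Inside the smooth quadric $\{Q=1\}$, the $20$-sphere
\[
S=\{r\in\bR,\ t=\bar s,\ r^2+|s|^2=1\}
\]
meets $Z$ only at $o$. The intersection is transverse, since the tangent spaces are the subspaces $\{t=\bar s\}$ and $\{s=0\}$ of $\{r=0\}$. Now take $\sigma\in\Sigma\cap\cB$ close to $\sigma_0$. The family of hypersurfaces is a submersion near the compact set $S$. So $S$ deforms to a sphere in $X_3^\sigma\cap\bC^{21}$, which still meets $Z$ transversally in a single point. Its class $\alpha$ lies in $L$ because the chart is contractible, and $\alpha\cdot[Z]=1$ for a suitable orientation.
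\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:36}]
Take $\sigma$ as in Lemma~\ref{lem:sphere}. The linear form $\q(\Phi_3(-),H)$ is invariant, so $\Phi_3(L)\subset M$ by Lemma~\ref{lem:monodromy}(1). The map $\Phi_3|_L$ is non-zero. By Lemma~\ref{lem:monodromy}(3), a non-zero kernel would have finite index, so it is injective. As the ranks agree, we may use $\Phi_3$ to view $M$ as a $\Gamma$-stable subgroup of $L_\bQ$ containing $L$.

By Lemma~\ref{lem:monodromy}, the form $-\q$ is $c$ times the intersection form, and $aL\subset M\subset aL^\vee$ for some rational $a>0$. We have $c>0$ by the Hodge--Riemann relations: the intersection form is positive on real classes of type $(10,10)$ in $L_\bR$, and $\q$ is negative on real primitive classes of type $(1,1)$.

For the form $-\q$, the lattices $aL$ and $M$ have discriminants $11(ca^2)^{22}$ and $11$. Hence
\[
[M:aL]=(ca^2)^{11}.
\]
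This index divides $[L^\vee:L]=11$, and $11$ is not the eleventh power of a rational number. So $M=aL$ and $ca^2=1$. In other words, $\Phi_3(L)=nM$ for the integer $n=1/a$, and $c=n^2$. Lemma~\ref{lem:sphere} gives $n=1$.
\end{proof}

\section{A factorization and the integral Hodge structure of \texorpdfstring{$X_1^\sigma$}{X1}}\label{sec:X1}

We now deduce the second isometry from the first. Throughout this section $\sigma\in\cB'$.

\begin{theorem}\label{thm:16}
The map $\Phi_1$ restricts to a Hodge isometry $(N,\,\cdot\,)\simeq(M,-\q)$.
\end{theorem}

\subsection{From \texorpdfstring{$X_3^\sigma$ to $X_1^\sigma$}{X3 to X1}}\label{sec:psi}
Following \cite{bfm}, we pass through
\[
X_2^\sigma\coloneqq\{[V_2]\in\Gr(2,V)\mid\sigma(V_2,V_2,V)=0\}.
\]
The $\bP^7$-bundle $\bP(V/\cU_2)$ over $X_2^\sigma$ maps to $X_3^\sigma$. Pulling back and integrating over the fibers defines a map $\beta\colon L\to H^6(X_2^\sigma)$.

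Let $R$ be the blow-up of $\bP(V)$ along $X_1^\sigma$. Denote by $i\colon E\hookrightarrow R$ the exceptional divisor, by $e$ its class, and by $\rho\colon E\to X_1^\sigma$ the projection. For $[v]\notin X_1^\sigma$, the kernel of $\sigma_v$ has dimension $2$ and contains $v$, so it is a point of $X_2^\sigma$. Its Pl\"ucker coordinates are those of $\sigma_v^{\wedge4}\in\bw8V^\vee\simeq\bw2V$, which are the quartic Pfaffians defining $X_1^\sigma$. We obtain a morphism $\kappa\colon R\to X_2^\sigma$ with $\kappa^*c_1(\cU_2^\vee)=4h-e$. Since $\cU_1$ is a subbundle of $\kappa^*\cU_2$, it follows that
\begin{equation}\label{eq:c2}
\kappa^*c_2(\cU_2)=h(3h-e).
\end{equation}

By the blow-up formula and (F2),
\[
H^6(R)=i_*\rho^*H^4(X_1^\sigma)\oplus\bZ h^3\oplus\bZ he^2.
\]
The map $\kappa^*\beta$ and this decomposition are defined in families over $\cB'$. By Lemma~\ref{lem:monodromy}(1), the last two components of $\kappa^*\beta$ vanish. So there is a unique monodromy equivariant morphism of Hodge structures $\gamma\colon L\to H^4(X_1^\sigma)$ such that
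\begin{equation}\label{eq:gamma}
\kappa^*\beta(\alpha)=i_*\rho^*\gamma(\alpha)\qquad\text{for all }\alpha\in L.
\end{equation}
We set $\Psi(\alpha)\coloneqq h\cdot\gamma(\alpha)$. The classes $h^3$ and $\pi$ are invariant, so $\Psi(L)\subset N$, again by Lemma~\ref{lem:monodromy}(1).

\subsection{Comparison of the correspondences}

\begin{proposition}\label{prop:factor}
For general $\sigma$, there is an integer $b$ such that $\Phi_3=b\,\Phi_1\circ\Psi$ on $L$.
\end{proposition}

\begin{proof}
Let $Y=\Gr(2,\cU_6)$ be the Grassmann bundle over $X_6^\sigma$, of dimension $12$. Let $I_{2,6}^\sigma\subset Y$ be the zero locus of the map
\[
\varphi\colon V/\cU_6\to\bw2\cU_2^\vee
\]
induced by $\sigma$. It is the incidence variety between $X_2^\sigma$ and $X_6^\sigma$. As $\sigma$ ranges over all trivectors, these loci form a vector bundle over $\Flag(2,6,V)$. By generic smoothness, $I_{2,6}^\sigma$ is smooth of dimension $8$. Its fibers over $X_6^\sigma$ are intersections of $\Gr(2,6)$ with at most four hyperplanes, hence non-empty and connected, so $I_{2,6}^\sigma$ is irreducible. Similarly, over a point of $\Flag(1,6,V)$, the block \eqref{eq:block} is a generic $5\times4$ matrix as $\sigma$ varies. So the total space of the schemes $I_{1,6}^\sigma$ is reduced, and $I_{1,6}^\sigma$ is reduced for general $\sigma$.

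For $\alpha\in L$, let $\Phi_2(\alpha)\in H^2(X_6^\sigma)$ be the push-forward from $I_{2,6}^\sigma$ of the class $c_2(\cU_2)\beta(\alpha)$. We compare both sides of the proposition with $\Phi_2$.

\smallskip
\emph{Step 1: $\Phi_3=b\,\Phi_2$ for some $b\in\bZ$.}
Let $F=\Gr(2,\cU_3)$, a $\bP^2$-bundle over $X_3^\sigma$. Let $T\subset F\times X_6^\sigma$ be the zero scheme of $\cU_2\to V/\cU_6$; it parametrizes the triples $(V_2,V_3,V_6)$ with $V_2\subset V_3\cap V_6$. It contains two irreducible subvarieties of dimension $15$:
\[
T'=\{V_3\subset V_6\},\qquad T''=\{[V_2]\in X_2^\sigma\}.
\]
The first is a $\bP^2$-bundle over $I_{3,6}^\sigma$, and the second is a $\bP^7$-bundle over $I_{2,6}^\sigma$. The complement $T\smallsetminus T''$ is a $\bP^6$-bundle over $Y\smallsetminus I_{2,6}^\sigma$. So $T$ has the expected dimension $18$, and its class is $c_8(\cU_2^\vee\otimes V/\cU_6)$.

On $T\smallsetminus T''$, the map $\varphi$ is surjective, and $\cU_3/\cU_2\to V/\cU_6$ takes values in the rank $3$ bundle $\ker\varphi$. This section vanishes transversally along $T'$: in each fiber over $Y$, it gives the three linear equations of $\bP(V_6/V_2)\subset\bP^6$. Hence $[T']$ and
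\[
c_3\big((V/\cU_6-\bw2\cU_2^\vee)\otimes(\cU_3/\cU_2)^\vee\big)\cap[T]
\]
agree on $T\smallsetminus T''$. By the localization sequence \cite[Proposition~1.8]{fulton}, they differ by an integer multiple of $[T'']$. In the cohomology of $F\times X_6^\sigma$ we get
\[
[T']=b\,[T'']+\theta,
\]
where $\theta$ is a universal polynomial in the Chern classes of $\cU_2$, $\cU_3$ and $\cU_6$.

Multiply this relation by $c_2(\cU_2)\alpha$ and push it forward to $X_6^\sigma$. Since $c_2(\cU_2)$ has degree $1$ on the planes $\Gr(2,V_3)$, the term $[T']$ gives $\Phi_3(\alpha)$. The term $[T'']$ gives $\Phi_2(\alpha)$, by the definition of $\beta$. The term $\theta$ gives $\lambda(\alpha)H$ for an invariant linear form $\lambda$, which is zero by Lemma~\ref{lem:monodromy}(1).

\smallskip
\emph{Step 2: $\Phi_2=\Phi_1\circ\Psi$.}
Let $R'$ be the blow-up of $\bP(\cU_6)$ along $I_{1,6}^\sigma$, with exceptional divisor $E'$. As $I_{1,6}^\sigma$ is the scheme-theoretic preimage of $X_1^\sigma$, there is a morphism $R'\to R$ under which $E$ pulls back to $E'$.

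If $v\in V_6$ and $\rank\sigma_v=8$, then $V_6$ is a maximal isotropic subspace for $\sigma_v$, so it contains $\ker\sigma_v$. Thus $\kappa$ induces a morphism from $R'$ to the $\bP^1$-bundle $\bP(\cU_2)$ over $I_{2,6}^\sigma$. It is generically injective, and both varieties are irreducible of dimension $9$, so it is birational. The class $h$ has degree $1$ on the fibers of this $\bP^1$-bundle. Therefore $\Phi_2(\alpha)$ is the push-forward to $X_6^\sigma$ of
\[
h\cdot\kappa^*\big(c_2(\cU_2)\beta(\alpha)\big)\cap[R']=h^2(3h-e)\,\gamma(\alpha)\cap[E'],
\]
where we used \eqref{eq:c2} and \eqref{eq:gamma}.

We first push this class to $I_{1,6}^\sigma$. The class $[E']$ maps to zero for dimension reasons. The class $-e\cap[E']$ maps to $[I_{1,6}^\sigma]$, because over the smooth locus of $I_{1,6}^\sigma$, which is dense, $E'$ is a $\bP^1$-bundle with relative hyperplane class $-e$. By the projection formula,
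\[
\Phi_2(\alpha)=q_*p^*\big(h^2\gamma(\alpha)\big)=\Phi_1(\Psi(\alpha)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:16}]
We may assume that $\sigma$ is general. By Theorem~\ref{thm:36} and Proposition~\ref{prop:factor}, the map $b\,\Phi_1\circ\Psi$ is an isomorphism from $L$ to $M$. So $\Psi$ is injective, and its image has finite index in $N$ by Lemma~\ref{lem:incidence}. As $M$ is saturated, we get $\Phi_1(N)\subset M$. The groups $L$, $N$ and $M$ are free of rank $22$. Taking determinants shows that $b=\pm1$ and that both maps
\[
L\xrightarrow{\ \Psi\ }N\xrightarrow{\ \Phi_1\ }M
\]
are bijective. It remains to show that $\Psi$ is an isometry.

By Lemma~\ref{lem:monodromy}(2), the map $\Psi$ multiplies the intersection form by an integer $c$. The classes $\gamma(\alpha)$ are primitive, because $h^4\cdot\gamma(\alpha)=0$ by Lemma~\ref{lem:monodromy}(1) and $H^2(X_1^\sigma)=\bZ h$. For a non-zero $\alpha\in L_\bR$ of type $(10,10)$, the Hodge--Riemann relations thus give $\alpha^2>0$ and $\Psi(\alpha)^2=h^2\cdot\gamma(\alpha)^2>0$. Hence $c>0$.

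The form on $N$ is divisible by $c$, so $N^\vee/N$ surjects onto $(\bZ/c\bZ)^{22}$. On the other hand, $N$ is saturated in the unimodular lattice $H^6(X_1^\sigma)$, so $N^\vee/N$ is a quotient of $H^6(X_1^\sigma)/N\simeq\bZ^2$. Therefore $c=1$.
\end{proof}

\end{document}
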